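\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Transition solutions of a Fisher-KPP free boundary problem]
{Sharp threshold and transition solutions for a Fisher-KPP equation with free boundaries and time-periodic advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=u_{xx}-\beta(t)u_x+f(t,u)$ between two Stefan free boundaries $g(t)<h(t)$, where the coefficients are time-periodic and $f$ is of Fisher-KPP type with minimal wave speed $\bar c$. For medium-sized advection, Sun, Lou and Zhou found an interval of initial amplitudes for which neither vanishing nor virtual spreading occurs. We prove that this interval contains at most one point, and we determine the corresponding transition solution. If the mean advection $\bar\beta$ exceeds $\bar c$, the solution converges to a unique time-periodic tadpole-like semi-wave, as they conjectured, and its shift from this wave is $\frac3{\bar c}\ln t+\mathrm{const}+o(1)$. If $\bar\beta=\bar c$, it decays like $t^{-2/3}$ with a universal profile, and $h(t)-g(t)-(6\pi^2t/\bar c)^{1/3}$ converges to a constant independent of the initial data. Both expansions, and the sharpness of the threshold for $\bar\beta=\bar c$, are new even for constant coefficients. The last result answers a question of Gu, Lou and Zhou.
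\end{abstract}

\subjclass[2020]{35K57, 35R35, 35B40, 35C07}
\keywords{Fisher-KPP equation, free boundary, time-periodic advection, sharp threshold, tadpole-like semi-wave, logarithmic shift}
\maketitle

\section{Introduction}

The equation $u_t=u_{xx}+u(1-u)$ of Fisher \cite{Fisher} and Kolmogorov, Petrovskii and Piskunov \cite{KPP} is the basic model of a biological invasion. On the whole line the invasion always succeeds \cite{AW}, and for compactly supported data the front is located at $2t-\frac32\ln t+O(1)$ \cite{Bramson,HNRR,NRR}. An invasion can fail if the population lives in a bounded range whose ends have to be pushed forward. We are interested in the borderline between success and failure for the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}-\beta(t)u_x+f(t,u), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\quad g'(t)=-\mu(t)u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu(t)u_x(t,h(t)), & t>0,\\
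-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & -h_0\le x\le h_0,
\end{array}
\right.\tag{$P$}
\end{equation}
in which the advection $\beta$, the Stefan coefficient $\mu$ and the reaction $f$ are $T$-periodic in $t$. We refer to the differential equation as \eqref{p}$_1$.

Without advection there is no intermediate behavior. Du and Lin \cite{DuLin}, who introduced the model, showed that a solution either spreads or vanishes. Spreading solutions converge to a semi-wave \cite{DuLou,DMZ}. For time-periodic versions of these results see Du, Guo and Peng \cite{DGP} and the recent work of Du and Ma \cite{DuMa}.

Advection produces a third possibility. For constant coefficients, Gu, Lou and Zhou \cite{GLZ} found a range $c_0\le\beta<\beta^*$, where $c_0=2\sqrt{f'(0)}$, in which small solutions vanish, while other solutions survive in a moving frame (\emph{virtual spreading}). For data $u_0=\sigma\phi$, these two regimes are separated by \emph{transition solutions}, about which they proved the following.
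\begin{itemize}
\item[(i)] If $c_0<\beta<\beta^*$, transition occurs for at most one $\sigma$. The solution approaches a tadpole-like profile, and $h(t)=(\beta-c_0)t+\varrho(t)$ with $\varrho(t)\to\infty$ and $\varrho(t)=o(t)$ \cite[Theorem 2.2]{GLZ}.
\item[(ii)] If $\beta=c_0$, transition occurs for $\sigma$ in an interval $[\sigma_*,\sigma^*]$. In this case $u\to0$ uniformly although $h(t)\to\infty$ \cite[Theorem 2.3]{GLZ}. They left open whether $\sigma_*=\sigma^*$.
\end{itemize}

The periodic problem was studied by Sun, Lou and Zhou \cite{SLZ}, and we adopt their setting. Fix $\nu\in(0,1)$. Let $\PP$ be the set of $T$-periodic functions of class $C^{\nu/2}$, and let $\PP_+$ consist of the positive ones. A bar denotes the mean over a period, and $\tilde\beta:=\beta-\bar\beta$. The standing assumption is
\begin{equation}\label{H0}
\left\{
\begin{array}{l}
\beta\in\PP,\ \ \bar\beta\ge0,\ \ \mu\in\PP_+;\quad f\in C^{\nu/2,1+\nu/2}_{loc}\text{ is $T$-periodic in }t;\\
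f(t,0)\equiv0,\ \ a(t):=f_u(t,0)\in\PP_+,\ \ f(t,u)<0\text{ for }u>1;\\
f(t,u)/u\text{ is strictly decreasing in }u>0.
\end{array}
\right.\tag{$H_0$}
\end{equation}
We write $P(t)$ for the positive periodic solution of $u_t=f(t,u)$, and we set
\begin{equation}\label{notation}
\lambda:=\sqrt{\bar a},\qquad \bar c:=2\lambda,\qquad \gamma:=\bar\beta-\bar c,\qquad p(t):=\exp\int_0^t(a-\bar a)\,ds .
\end{equation}
Finally, $\Theta$ is the periodic function with $\Theta'=\tilde\beta$ and $\bar\Theta=0$, and $\|\Theta\|:=\max|\Theta|$.

In \cite{SLZ} the medium-sized advections are identified as those with $\bar c\le\bar\beta<B(\tilde\beta)$, for a certain number $B(\tilde\beta)>\bar c$. In this range, \cite[Theorem 2.2]{SLZ} gives vanishing for $\sigma<\sigma_*$, virtual spreading for $\sigma>\sigma^*$, and transition for $\sigma\in[\sigma_*,\sigma^*]$. About a transition solution it says that $g$ is bounded, $h\to\infty$ and $u\to0$ locally. The authors conjectured that, as in (i), $\sigma_*=\sigma^*$ and the solution converges to a time-periodic tadpole-like semi-wave of mean speed $\gamma$. They singled out the existence of this wave as the main obstacle; see the comments after Theorem 2.2 and Remark 4.11 in \cite{SLZ}. We prove this conjecture, settle the question in (ii), and locate the free boundary up to $o(1)$ for every medium-sized advection.

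Here is the heuristic picture. After division by $p(t)e^{\lambda(x-\gamma t-\Theta(t))}$, the solution becomes a solution $w$ of the heat equation in a moving frame, with absorption near the right boundary. The speed $h'$ is roughly $e^{\lambda(h-\gamma t)}$ times the flux of $w$. For a transition solution, the growth of the first factor just compensates the decay of the second.

{\it Case 1: $\bar\beta>\bar c$.} The left boundary recedes linearly in the moving frame. Thus $w$ lives essentially on a half line and its flux decays like $t^{-3/2}$. This suggests $\lambda(h-\gamma t)\approx\frac32\ln t$.

{\it Case 2: $\bar\beta=\bar c$.} Both boundaries matter, and $w$ decays like $\exp(-\pi^2\int h^{-2}dt)$. This suggests $\lambda h'\approx\pi^2/h^2$, that is, $h^3\approx6\pi^2t/\bar c$.

Section 2 states the results. Section 3 contains the tools, and the uniqueness of the tadpole-like wave. In Section 4 we treat large advection, prove the convergence of transition solutions, and deduce that the wave exists. In Section 5 we prove the two expansions and the sharpness of the threshold.

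\section{Main Results}

Initial data are taken from
\[
\mathscr X(h_0):=\{\phi\in C^2([-h_0,h_0]):\ \phi(\pm h_0)=0,\ \phi\ge0,\ \phi\not\equiv0\}.
\]
The solution $(u,g,h)$ is global and $g'<0<h'$, so the limits $g_\infty$ and $h_\infty$ exist. Solutions and wave profiles are always extended by zero outside their domains. For $\bar\beta\ge\bar c$ we distinguish three cases.
\begin{itemize}
\item {\it Vanishing}: $h_\infty-g_\infty<\infty$ and $\|u(t,\cdot)\|_{L^\infty}\to0$.
\item {\it Virtual spreading}: $g_\infty>-\infty$, $h_\infty=\infty$, and locally uniformly $u(t,\cdot)\to0$ and $u(t,\cdot+c_1t)-P(t)\to0$ for some $c_1>0$.
\item {\it Transition}: neither of these holds.
\end{itemize}

A \emph{periodic tadpole-like semi-wave} is a pair $(k,V)$ with $k\in\PP_+$ and
\begin{equation}\label{tadpole}
\left\{
\begin{array}{ll}
V_t=V_{zz}+[\beta(t)-k(t)]V_z+f(t,V),\quad V>0, & t\in\R,\ z>0,\\
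V(t,0)=0,\quad k(t)=\mu(t)V_z(t,0),\quad \bar k=\bar\beta-\bar c, & t\in\R,\\
V(t+T,z)=V(t,z),\quad V(t,\infty)=0\text{ uniformly in }t.
\end{array}
\right.
\end{equation}
With $K(t):=\int_0^tk(s)\,ds$, the function $V(t,K(t)-x)$ satisfies \eqref{p}$_1$ and the Stefan condition at $x=K(t)$.

\begin{thm}\label{thm:wave}
Assume \eqref{H0} and $\bar\beta>\bar c$. Then \eqref{tadpole} has a solution if and only if $\bar\beta<B(\tilde\beta)$. The solution is unique. As $z\to\infty$, $z^{-1}e^{\bar cz/2}V(t,z)$ converges uniformly to a positive periodic function.
\end{thm}

The next theorem closes the gap in the trichotomy.

\begin{thm}\label{thm:sharp}
Assume \eqref{H0} and $\bar c\le\bar\beta<B(\tilde\beta)$. For every $\phi\in\mathscr X(h_0)$ there is $\sigma^*\in(0,\infty]$ such that, for the solution of \eqref{p} with $u_0=\sigma\phi$,
\begin{itemize}
\item[(i)] vanishing happens when $0<\sigma<\sigma^*$;
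\item[(ii)] virtual spreading happens when $\sigma>\sigma^*$;
\item[(iii)] transition happens when $\sigma=\sigma^*<\infty$.
\end{itemize}
Moreover, $\sigma^*<\infty$ if $\phi$ is positive on a closed interval of length $\ell_0$, where $\ell_0$ depends only on $\beta,\mu,f$.
\end{thm}

As in \cite{GLZ,SLZ}, we do not exclude $\sigma^*=\infty$ for data with short support. We now describe the transition solutions.

\begin{thm}\label{thm:log}
Assume \eqref{H0} and $\bar c<\bar\beta<B(\tilde\beta)$, and let $(k,V)$ solve \eqref{tadpole}. For every transition solution there is $X_\infty\in\R$ such that, as $t\to\infty$,
\begin{gather}
h(t)=K(t)+\frac3{\bar c}\ln t+X_\infty+o(1),\qquad h'(t)-k(t)\to0,\label{logshift}\\
\Big\|u(t,\cdot)-V\Big(t,K(t)+\frac3{\bar c}\ln t+X_\infty-\cdot\Big)\Big\|_{L^\infty(\R)}\to0.\label{logprofile}
\end{gather}
\end{thm}

When $\bar\beta=\bar c$, the limiting objects solve linear problems. By Lemma \ref{lem:Psi} below, there are unique functions $\Psi^\pm$ such that
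\begin{equation}\label{Psi}
\Psi^\pm_t=\Psi^\pm_{zz}\pm\tilde\beta(t)\Psi^\pm_z\ \ (t\in\R,\ z>0),\qquad \Psi^\pm(t,0)=0,\qquad \sup|\Psi^\pm-z|<\infty .
\end{equation}
They are $T$-periodic, and positive for $z>0$. Put $j_\pm(t):=\Psi_z^\pm(t,0)$ and
\begin{equation}\label{V0}
\Delta:=\ov{\Theta\,(j_+-j_-)},\quad
V_0(t,z):=\frac{p(t)e^{-\lambda(z+\Theta(t))}\Psi^+(t,z)}{\ov{\mu pe^{-\lambda\Theta}j_+}},\quad
k_0(t):=\mu(t)\,\partial_zV_0(t,0).
\end{equation}
Then $\ov{k_0}=1$. We shall see that $\Delta\ge0$, with equality exactly when $\beta$ is constant.

\begin{thm}\label{thm:crit}
Assume \eqref{H0} and $\bar\beta=\bar c$, and let $\Lambda:=(6\pi^2/\bar c)^{1/3}$. Every transition solution satisfies $g_\infty>-\infty$ and, as $t\to\infty$,
\begin{gather}
h(t)-g(t)=\Lambda t^{1/3}-\frac1{2\bar c}+\Delta+o(1),\label{cuberoot}\\
t^{2/3}h'(t)-\frac\Lambda3k_0(t)\to0,\qquad
\Big\|t^{2/3}u(t,\cdot)-\frac\Lambda3V_0(t,h(t)-\cdot)\Big\|_{L^\infty(\R)}\to0.\label{critprofile}
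\end{gather}
\end{thm}

For example, take $u_t=u_{xx}-2u_x+u(1-u)$ with any constant $\mu$. Then the range of every transition solution has length $(3\pi^2t)^{1/3}-\frac14+o(1)$, and $V_0=\mu^{-1}ze^{-z}$.

For large advection, vanishing is proved in \cite[Theorem 2.3]{SLZ} under the further hypothesis
\begin{equation}\label{H1}
P(t)f_u(t,P(t))<f(t,P(t))\quad\text{for all }t.\tag{$H_1$}
\end{equation}
We remove it, so that the classification of the solutions rests on \eqref{H0} alone.

\begin{thm}\label{thm:large}
Assume \eqref{H0} and $\bar\beta\ge B(\tilde\beta)$. Then every solution of \eqref{p} vanishes.
\end{thm}

The hypothesis \eqref{H1} also appears in \cite[Theorem 2.4]{SLZ}, on the position of virtually spreading fronts. Proposition \ref{prop:example} shows that it cannot be dropped there.

We add some comments on the proofs and their sources.

1. {\it The periodic wave.} In \cite{GLZ} the wave is found in the phase plane and then used for comparison. We proceed in the opposite order and obtain the wave as a limit of transition solutions. For this we count the intersections of $u$ with $u(t+T,x+X)$. Counting intersections with the time-$T$ translate is a standard device for periodic equations (see \cite{BPS}). The extension of the zero number to free boundaries is due to Du, Lou and Zhou \cite{DLZ}.

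2. {\it The logarithmic shift.} The coefficient $3/\bar c$ is Bramson's, and its link with the heat equation on a half line is explained in \cite{HNRR}. A transition solution is unstable, which makes it hard to trap between upper and lower solutions. Instead we show that $h-K$ is eventually monotone, and then use moment identities and a Tauberian theorem. Related identities are used in first passage problems \cite{Nov} and for Fisher-KPP fronts \cite{BBD}. For transition speeds with bistable and combustion reactions, without advection, see \cite{DLZ}.

3. {\it The critical case.} The scale $t^{1/3}$, its leading coefficient, and the weight $\sin(\pi y/h)$ used below have counterparts for critical branching Brownian motion with absorption \cite{Kesten,BBS}. There the curve is chosen in advance, whereas here it is unknown. Our main step is to show that it moves by a bounded amount during the diffusion time $h^2$.

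\section{Preliminaries}

From now on \eqref{H0} is assumed. The letters $c$ and $C$ denote positive constants which may depend on the solution and may change from line to line.

\subsection{Known results}
We use the following facts. Numbers of statements in \cite{SLZ,GLZ,DLZ} refer to the arXiv versions.

\smallskip
(F1) {\it Regularity} (\cite{DuLin,DuLou}, \cite[Sections 2 and 5.2]{SLZ}). The solution depends continuously on $u_0$ on bounded time intervals. The functions $u,g',h'$ are bounded, and $g',h'$ are uniformly H\"older continuous on $[1,\infty)$. In particular, in the coordinates $h(t)-x$ and $x-g(t)$, the parabolic estimates hold up to the boundary, uniformly for large $t$.

\smallskip
(F2) {\it Comparison} (\cite[Lemmas 2.1 and 2.2]{DuLou}, as used in \cite{SLZ}). In a region $x>\xi(t)$, let $(u_1,h_1)$ be an upper solution and $(u_2,h_2)$ a solution of \eqref{p}$_1$ with the right Stefan condition. If they are ordered at $t=t_0$ and on $x=\xi(t)$, they remain ordered. If they differ at $t=t_0$, the strong maximum principle and the Hopf lemma give $h_1>h_2$ for $t>t_0$. The same holds with two free boundaries.

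\smallskip
(F3) {\it The monotone semi-wave} (\cite[Proposition 3.8 and Lemma 3.11]{SLZ}). There is a unique $T$-periodic pair $(r,U)$ with $r\in\PP_+$, $U_z>0$ and
\[
U_t=U_{zz}+(\beta-r)U_z+f(t,U)\ \ (z>0),\quad U(t,0)=0,\quad U(t,\infty)=P(t),\quad r=\mu U_z(t,0).
\]
The speed $r$ is strictly increasing in $\beta$, and $\gamma-\bar r$ has the sign of $\bar\beta-B(\tilde\beta)$. We write $R(t):=\int_0^tr(s)\,ds$.

\smallskip
(F4) {\it Virtual spreading} (\cite[Lemma 4.10]{SLZ}). Let $\bar c\le\bar\beta<B(\tilde\beta)$. There are two continuous compactly supported functions with values in $[0,P(0))$ such that virtual spreading happens once $u(nT,\cdot)$ lies above a translate of each. Hence there are $\ell_0>0$ and $P_*\in(0,P(0))$ with the following property: virtual spreading happens if and only if, for some integer $n\ge0$, $u(nT,\cdot)>P_*$ on a closed interval of length $\ell_0$.

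\smallskip
(F5) {\it Hair-trigger effect} (\cite[Theorem 1.6]{Nadin}). If $u\ge0$, $u\not\equiv0$ is a bounded solution of \eqref{p}$_1$ on the whole line, then $u(t,\cdot+\int_0^t\beta)-P(t)\to0$ locally uniformly as $t\to\infty$.

\smallskip
We also need small lower solutions. Put $\alpha:=\nu/2$. By \eqref{H0}, for bounded $u>0$,
\begin{equation}\label{q}
0<q(t,u):=a(t)-f(t,u)/u\le Cu^\alpha .
\end{equation}
For $\kappa\in[0,\lambda)$ and $x_0\in\R$, let
\begin{equation}\label{sub}
\underline u:=\delta(t)p(t)e^{\kappa\xi}\cos\frac{\pi\xi}{2\ell},\qquad \xi:=x-x_0-(\bar\beta-2\kappa)t-\Theta(t)\in[-\ell,\ell].
\end{equation}
Then
\[
\underline u_t-\underline u_{xx}+\beta\underline u_x-f(t,\underline u)=\Big[\frac{\delta'}\delta+\kappa^2-\lambda^2+\frac{\pi^2}{4\ell^2}+q(t,\underline u)\Big]\underline u .
\]
So there are $\ell,\eps_0,\delta_0>0$, depending on $\kappa$, such that $\underline u$ is a lower solution of \eqref{p}$_1$ as long as $0<\delta\le\delta_0$ and $\delta'\le\eps_0\delta$.

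\subsection{Zero number arguments}
Consider the equation
\begin{equation}\label{lin}
\eta_t=\eta_{xx}+b(t)\eta_x+b_0(t,x)\eta,\qquad b\text{ continuous},\quad b_0\text{ bounded}.
\end{equation}
The drift can be removed by a change of frame, so the classical results apply (\cite{Matano,Ang}; see also \cite[Lemma 2.2]{DLZ}). Suppose that $\eta$ solves \eqref{lin} for $t>t_0$ between two continuous curves, and does not vanish on these curves. Then its number of sign changes is nonincreasing for $t\ge t_0$ and finite for $t>t_0$. We call this Sturm's theorem. The next lemma is a variant of \cite[Lemma 2.4]{DLZ}.

\begin{lem}\label{lem:zero}
Let $\xi$ be continuous on $[t_0,\infty)$. For $i=1,2$, let $h_i>\xi$, and let $u_i$ be a positive solution of \eqref{p}$_1$ in $\xi(t)<x<h_i(t)$, continuous up to the boundary, with $u_i=0$ and $h_i'=-\mu u_{ix}$ at $x=h_i(t)$. Assume that $\eta:=u_1-u_2$ does not vanish on $x=\xi(t)$, and that $h_1(t_0)\ne h_2(t_0)$. Then the number $S(t)$ of sign changes of $\eta(t,\cdot)$ on $[\xi(t),\infty)$ is finite for $t>t_0$, and
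\[
S(t_2)+\#\{t\in(t_1,t_2]:h_1(t)=h_2(t)\}\le S(t_1)\qquad\text{for }t_0\le t_1<t_2 .
\]
\end{lem}

\begin{proof}
As long as $h_1\ne h_2$, the function $\eta$ has a strict sign on $[\min h_i,\max h_i)$, and Sturm's theorem applies on $[\xi,\min h_i]$. Let $t_*$ be the first time at which $h_1=h_2$. Just before $t_*$, $S(t)$ equals a constant $n$, and by continuity $j:=S(t_*)\le n$.

Choose points $\xi(t_*)<x_0<\dots<x_j<h_1(t_*)$ at which $\eta(t_*,\cdot)$ has strict alternating signs. These signs persist for $|t-t_*|\le\eps$. Exchanging $u_1$ and $u_2$ if necessary, we assume that $\eta(t_*,x_j)>0$. Then $\eta(t_*,\cdot)\ge0$ on $[x_j,\infty)$.

If $j=n$, then also $\eta(t_*-\eps,\cdot)\ge0$ on $[x_j,\infty)$. By (F2) we get $h_1(t_*)>h_2(t_*)$, which is false. Hence $j<n$. Applying (F2) from time $t_*$, we get $h_1>h_2$, and $\eta\ge0$ on $[x_j,\infty)$, for $t\in(t_*,t_*+\eps]$. Sturm's theorem on $[\xi(t),x_j]$ then gives $S(t)\le j$ for these $t$. We repeat the argument from $t_*+\eps$. Each contact lowers $S$, so the process stops after finitely many steps.
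\end{proof}

\begin{lem}\label{lem:uc}
Let $\eta$ be a bounded solution of \eqref{lin} in $\R\times[0,\infty)$ with $\eta=\eta_x=0$ on $x=0$. Then $\eta\equiv0$.
\end{lem}

\begin{proof}
The extension of $\eta$ by zero is a bounded solution on the whole line whose zeros are not isolated. It is trivial by \cite[Theorem A]{Ang}.
\end{proof}

\subsection{Reduction to the heat equation with absorption}
Assume $\gamma\ge0$, and define $w$ by
\begin{equation}\label{w}
u(t,x)=p(t)e^{\lambda y}w(t,y),\qquad y:=x-\gamma t-\Theta(t).
\end{equation}
With $q=q(t,u(t,x))$, a direct calculation gives
\[
w_t=w_{yy}-qw\quad\text{for }G(t)<y<H(t),\qquad G:=g-\gamma t-\Theta,\quad H:=h-\gamma t-\Theta .
\]
In terms of the fluxes $J_+:=-w_y(t,H)>0$ and $J_-:=w_y(t,G)>0$, the Stefan conditions read
\begin{equation}\label{stefan}
h'=\mu pe^{\lambda H}J_+,\qquad -g'=\mu pe^{\lambda G}J_- .
\end{equation}
For a smooth function $\varphi(t,y)$, integration by parts gives
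\begin{equation}\label{id}
\begin{gathered}
\frac d{dt}\int w\varphi\,dy=\int w(\varphi_t+\varphi_{yy})\,dy-\JJ_t[\varphi],\\
\JJ_t[\varphi]:=\int qw\varphi\,dy+J_+\varphi(t,H)+J_-\varphi(t,G).
\end{gathered}
\end{equation}
In particular, the mass $m(t):=\int w(t,y)\,dy$ is decreasing. By \eqref{id} and comparison with the heat equation,
\begin{equation}\label{mass}
\int_t^\infty(J_++J_-)\,ds\le m(t),\qquad \|w(t,\cdot)\|_{L^\infty}\le\frac{m(0)}{\sqrt{4\pi t}} .
\end{equation}

\begin{lem}\label{lem:van}
Assume $\bar\beta\ge\bar c$. Then $g_\infty>-\infty$, and $u(t,\cdot)\to0$ uniformly on every half line $(-\infty,X]$. Moreover, with $C_0:=\lambda\max(\mu pe^{-\lambda\Theta})$, the following are equivalent:
\begin{itemize}
\item[(i)] vanishing happens;
\item[(ii)] $h_\infty<\infty$;
\item[(iii)] $h(t)-\gamma t$ is bounded from above;
\item[(iv)] $C_0m(t)<e^{-\lambda(h(t)-\gamma t)}$ for some $t\ge0$.
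\end{itemize}
\end{lem}

\begin{proof}
Since $G$ is bounded from above, \eqref{stefan} and \eqref{mass} give $g_\infty>-\infty$. In the same way (iii) implies (ii), and the converse is clear. By \eqref{mass}, $u\le Ct^{-1/2}e^{\lambda(x-\gamma t)}$. This proves the convergence on half lines and the equivalence of (i) and (ii).

If (ii) holds, then $m\le(h-g)\|w\|_{L^\infty}\to0$, and (iv) follows. Finally, \eqref{stefan} gives $-(e^{-\lambda h})'\le C_0e^{-\lambda\gamma t}J_+$. Hence $e^{-\lambda h(t)}-e^{-\lambda h_\infty}\le C_0e^{-\lambda\gamma t}m(t)$, and so (iv) implies (ii).
\end{proof}

\subsection{Periodic solutions on the half line}
Suppose that $(k,V)$ solves \eqref{tadpole}. As in \eqref{w}, write $V(t,K(t)-x)=p(t)e^{\lambda y}W(t,y)$. Then $W$ and $H_*:=K-\gamma t-\Theta$ are $T$-periodic, and
\[
W_t=W_{yy}-q_*W\quad\text{for }y<H_*(t),\qquad q_*:=q(t,V).
\]

\begin{lem}\label{lem:tail}
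Let $\gamma>0$. Problem \eqref{tadpole} has at most one solution. For this solution, the function
\begin{equation}\label{j}
j(t):=-W_y(t,H_*(t))+\int_{-\infty}^{H_*(t)}q_*W\,dy
\end{equation}
is positive, continuous and periodic. Moreover, $W(t,y)/|y|\to\bar j$ as $y\to-\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
{\bf Step 1}. The tail. For $y<\min H_*-1$, let $\ov W(y)$ be the time average of $W$. By periodicity and the Harnack inequality, $c\ov W\le W\le C\ov W$. Also $\ov W''=\ov{q_*W}=o(1)\ov W$ as $y\to-\infty$, so $\ov W=O(e^{\eps|y|})$ for every $\eps>0$. By \eqref{q}, $q_*W\le Ce^{\alpha\lambda y}W^{1+\alpha}$, which decays exponentially. This and the Hopf lemma give the assertions on $j$.

We integrate the equation over $(y,H_*(t))$ and over one period. This gives $-\ov W'(y)\to\bar j$, so $\ov W\sim\bar j|y|$. If $y_n\to-\infty$, any limit of $W(t,y_n+y)/|y_n|$ is a bounded entire solution of the heat equation with time average $\bar j$. Hence it equals $\bar j$.

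\smallskip
{\bf Step 2}. Uniqueness. Let $(k_i,V_i)$, $i=1,2$, be two solutions. Then $K_1-K_2$ is periodic. Suppose that it is not constant. Choose $X$ strictly between its minimum and maximum, with $e^{\lambda X}\bar j_1\ne\bar j_2$. Put $u_1:=V_1(t,K_1-X-x)$ and $u_2:=V_2(t,K_2-x)$. By Step 1, $u_1/u_2\to e^{\lambda X}\bar j_1/\bar j_2\ne1$ as $y\to-\infty$, uniformly in $t$. So Lemma \ref{lem:zero} applies, with $\xi(t)=\gamma t+\Theta(t)-Y$ and $Y$ large. But the two free boundaries meet infinitely often, a contradiction. Thus $k_1=k_2$, and Lemma \ref{lem:uc} gives $V_1=V_2$.
\end{proof}

\begin{lem}\label{lem:Psi}
For each sign, \eqref{Psi} has a unique solution. It is $T$-periodic and positive for $z>0$, and $j_\pm>0$. Moreover $\Delta\ge0$, with equality if and only if $\tilde\beta\equiv0$.
\end{lem}

\begin{proof}
We consider $\Psi^+$; for $\Psi^-$, replace $\Theta$ by $-\Theta$. The functions $(z+\Theta-\|\Theta\|)^+$ and $z+\Theta+\|\Theta\|$ are a lower and an upper solution. Solving from time $-n$ and letting $n\to\infty$ along a subsequence, we get a solution between them.

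In the variable $z+\Theta(t)$, the equation is the heat equation. So the difference $\eta$ of two solutions satisfies
\[
|\eta(t,z)|\le\|\eta\|_{L^\infty}\operatorname{erf}\Big(\frac{z+\Theta(t)+\|\Theta\|}{2\sqrt{t-s}}\Big)\quad\text{for all }s<t .
\]
Letting $s\to-\infty$ gives uniqueness, and hence periodicity. Positivity follows from the strong maximum principle and the Hopf lemma.

The bounded solution $E:=\Psi^+-z-\Theta$ has $E(t,0)=-\Theta$, and $E_z\to0$ as $z\to\infty$ by interior estimates. Multiply its equation by $E$, integrate over $0<z<Y-\Theta(t)$ and over one period, and let $Y\to\infty$. This gives $\ov{\Theta j_+}=\ov{\int_0^\infty E_z^2\,dz}$. Therefore
\[
\Delta=\frac1T\int_0^T\!\!\int_0^\infty\big[(\Psi_z^+-1)^2+(\Psi_z^--1)^2\big]\,dz\,dt .
\]
This vanishes exactly when $\Psi^\pm\equiv z$, that is, when $\tilde\beta\equiv0$.
\end{proof}

\section{Long time behavior of the solutions}

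\subsection{Large advection and the hypothesis $(H_1)$}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By (F3) we have $\bar r\le\gamma$. So $R(t)-\int_0^t\beta\le-2\lambda t+C_1$ for some $C_1>0$. Let $\eps:=\lambda/(4e^2\max r)$. By comparison with $u_t=f(t,u)$, and after a time shift by a multiple of $T$, we may assume that $u(0,\cdot)\le(1+\eps)P(0)$.

Choose $X>h(0)$ with $(1+2\eps)U(0,X-h(0))\ge(1+\eps)P(0)$. Then choose $\kappa\in(0,\lambda]$ with $\kappa(C_1+X)\le1$ and $e^{\kappa g(0)}\ge\frac12$. Define
\begin{gather*}
E(t,x):=1+4\eps\exp\Big\{\kappa\Big(x-\int_0^t\beta\Big)+\kappa^2t\Big\},\qquad \zeta(t):=X+\frac{1-e^{-\kappa\lambda t}}\kappa,\\
h^+:=R+\zeta,\qquad u^+(t,x):=E(t,x)\,U(t,h^+(t)-x).
\end{gather*}
Then $u^+\ge u$ at $t=0$ and on $x=g(t)$. Since $E_t-E_{xx}+\beta E_x=0$, $E\ge1$ and $E_x>0$, we have
\[
u^+_t-u^+_{xx}+\beta u^+_x=Ef(t,U)+(E\zeta'+2E_x)U_z\ge Ef(t,U)\ge f(t,u^+).
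\]
At $x=h^+(t)$ we have $E-1\le4\eps e^2e^{-\kappa\lambda t}$, and so $-\mu u_x^+=Er\le r+\zeta'=(h^+)'$. By (F2), $h\le h^+\le\gamma t+C$. Lemma \ref{lem:van} now gives vanishing.
\end{proof}

Under \eqref{H1}, \cite[Theorem 2.4]{SLZ} states that $h-R$ has a finite limit when virtual spreading happens. This can fail under \eqref{H0} alone. The following example is not used later.

\begin{prop}\label{prop:example}
Let $f(u)=u(1-u)^3$ and $\mu=1$, and let $\beta$ be a constant with $\max\{2,B(0)-2\}\le\beta<B(0)$. Then there are virtually spreading solutions with $h(t)-R(t)\le C-c\sqrt t$.
\end{prop}

\begin{proof}
By (F4), virtual spreading happens for some $u_0$ with $\max u_0<1$. By (F3), $r$ and $U$ do not depend on $t$, and $r<B(0)-2$. So $b:=\beta-r>0$. Since $(e^{bz}U')'\le0$, both $U'$ and $1-U$ are $O(e^{-bz})$. Let
\[
\chi''+b\chi'=6(1-U)^2\chi+U',\qquad\chi(0)=0,\quad\chi'(0)=1 .
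\]
Then $\chi'>0$, and Gronwall's inequality for $\chi'+b\chi$ shows that $\chi$ is bounded. Put
\[
\eps(t):=\eps_1(1+t)^{-1/2},\qquad h^+(t):=X+\int_0^t(r-\eps)\,ds,\qquad u^+:=(U-\eps\chi)(h^+(t)-x).
\]
For $\eps_1$ small and $X$ large, we have $u^+\ge0$ and $u^+(0,\cdot)\ge u_0$. The Stefan condition holds at $x=h^+$. As $f'(s)\ge-3(1-s)^2$ on $[0,1]$, we have $f(U)-f(u^+)\ge-6\eps\chi[(1-U)^2+\eps^2\chi^2]$. Hence
\begin{align*}
u^+_t-u^+_{xx}+\beta u^+_x-f(u^+)&=-\eps'\chi+\eps^2\chi'+6\eps(1-U)^2\chi+f(U)-f(u^+)\\
&\ge\eps^3\chi\Big(\frac1{2\eps_1^2}-6\chi^2\Big)\ge0
\end{align*}
for small $\eps_1$. By (F2), $h\le h^+$.
\end{proof}

\subsection{Medium-sized advection}
In the rest of the paper, $\bar c\le\bar\beta<B(\tilde\beta)$. The first lemma is essentially \cite[Theorem 2.2]{SLZ}.

\begin{lem}\label{lem:thresholds}
For $\phi\in\mathscr X(h_0)$ there are $0<\sigma_*\le\sigma^*\le\infty$ such that the solution with $u_0=\sigma\phi$ vanishes exactly for $\sigma<\sigma_*$, and spreads virtually exactly for $\sigma>\sigma^*$. If $\phi>0$ on a closed interval of length $\ell_0$, then $\sigma^*<\infty$. In particular, transition solutions exist.
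\end{lem}

\begin{proof}
Condition (iv) of Lemma \ref{lem:van} and the condition in (F4) are open in $\sigma$. The first holds at $t=0$ for small $\sigma$. The second holds with $n=0$ for large $\sigma$, if $\phi$ is as stated. By (F2), both sets of $\sigma$ are intervals.
\end{proof}

Let $(u,g,h)$ be a transition solution. By Lemma \ref{lem:van}, $g$ is bounded and $h_\infty=\infty$. Put
\[
v(t,z):=u(t,h(t)-z).
\]

\begin{lem}\label{lem:small}
$v(t,z)\to0$ as $\min\{t,z\}\to\infty$.
\end{lem}

\begin{proof}
Otherwise $u(t_i,x_i)\ge\eps>0$ for some $t_i\to\infty$ and $x_i$ with $h(t_i)-x_i\to\infty$. By Lemma \ref{lem:van}, $x_i\to\infty$. Let $n_i$ be the integer part of $t_i/T$. A subsequence of $u(n_iT+t,x_i+x)$ converges locally uniformly to a bounded solution $u_\infty\ge0$, $u_\infty\not\equiv0$ of \eqref{p}$_1$ in $\R^2$. By (F5), there is $n$ such that $u_\infty(nT,\cdot)>P_*$ on a closed interval of length $\ell_0$. The same is then true of $u((n_i+n)T,\cdot)$ for large $i$. By (F4), virtual spreading happens, a contradiction.
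\end{proof}

\begin{lem}\label{lem:speed}
$h(t+T)-h(t)\to\gamma T$ as $t\to\infty$.
\end{lem}

\begin{proof}
The function $h(t+T)-h(t)$ is positive and bounded. Suppose that a number $X$ lies strictly between its lower and upper limits. For large $t$, the difference $u(t+T,x+X)-u(t,x)$ is positive at $x=g(t)$. The free boundaries $h(t+T)-X$ and $h(t)$ cross infinitely often, which contradicts Lemma \ref{lem:zero}. So $h(t+T)-h(t)$ has a limit $c_\infty T$, and $h(t)/t\to c_\infty$.

By Lemma \ref{lem:van}, $c_\infty\ge\gamma$. Suppose that $c_\infty>\gamma$. Choose $\kappa\in(0,\lambda)$ with $c':=\bar\beta-2\kappa\in(\gamma,c_\infty)$. From some time on, the support of the function \eqref{sub} with $x_0=0$ lies in $(g(t),h(t))$. If $\delta$ is a small constant, this function stays below $u$. Hence $u(t,c't+\Theta(t))\ge\delta p(t)$, while $h(t)-c't\to\infty$. This contradicts Lemma \ref{lem:small}.
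\end{proof}

\begin{prop}\label{prop:conv}
\begin{itemize}
\item[(i)] If $\gamma=0$, then $h'(t)\to0$ and $\|u(t,\cdot)\|_{L^\infty}\to0$.
\item[(ii)] If $\gamma>0$, then \eqref{tadpole} has a solution $(k,V)$. Moreover, $h'(t)-k(t)\to0$, and $v(t,\cdot)-V(t,\cdot)\to0$ in $L^\infty([0,\infty))$ and in $C^1_{loc}([0,\infty))$.
\end{itemize}
\end{prop}

\begin{proof}
By (F1), every sequence of integers tending to infinity has a subsequence $n_i$ such that $h'(n_iT+t)\to k(t)$ and $v(n_iT+t,z)\to V(t,z)$. The convergence is locally uniform, and so is that of $v_z$. The limit $V$ is bounded and nonnegative, and for $t\in\R$,
\[
V_t=V_{zz}+(\beta-k)V_z+f(t,V)\ \ (z>0),\qquad V(t,0)=0,\qquad k=\mu V_z(t,0).
\]
By Lemma \ref{lem:small}, $V(t,\infty)=0$ uniformly in $t$. By Lemma \ref{lem:speed}, $\int_t^{t+T}k=\gamma T$ for all $t$. So $k\ge0$ is $T$-periodic with mean $\gamma$.

If $\gamma=0$, then $k\equiv0$, and $V\equiv0$ by Lemma \ref{lem:uc}. If $\gamma>0$, we apply Lemma \ref{lem:uc} to $V(t+T,z)-V(t,z)$ and find that $V$ is periodic. Since $V\not\equiv0$, the strong maximum principle and the Hopf lemma give $V>0$ and $k>0$. Thus $(k,V)$ solves \eqref{tadpole}. By Lemma \ref{lem:tail}, it does not depend on the subsequence. In both cases, Lemma \ref{lem:small} turns the local convergence into uniform convergence.
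\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
For $\bar\beta<B(\tilde\beta)$, existence follows from Lemma \ref{lem:thresholds} and Proposition \ref{prop:conv}. Uniqueness and the behavior at infinity are in Lemma \ref{lem:tail}.

Suppose now that $(k,V)$ exists and $\bar\beta\ge B(\tilde\beta)$, so that $\gamma\ge\bar r$. Comparison with $u_t=f(t,u)$ and the strong maximum principle give $V<P$. Hence $V(0,-x)\le U(0,X-x)$ for large $X$. We apply (F2) with $\xi=R-Y$ and $Y$ large, and get $K\le R+X$. Thus $\gamma=\bar r$, and $K-R$ is periodic. Since $V(t,\infty)\ne U(t,\infty)$, the argument in Step 2 of Lemma \ref{lem:tail} gives $k=r$ and $V=U$. This is absurd.
\end{proof}

\section{Asymptotic profiles of transition solutions}

In the first two subsections, $(u,g,h)$ is a transition solution, and $t$ is large unless otherwise stated.

\subsection{The case $\bar\beta>\bar c$}

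\begin{proof}[Proof of Theorem \ref{thm:log}]
Put $\varrho:=h-K=H-H_*$ and $\theta:=e^{-\lambda\varrho}$. By Proposition \ref{prop:conv} and \eqref{mass}, we have $c\le v(t,1)\le Ct^{-1/2}e^{\lambda H}$. Hence
\begin{equation}\label{rho}
\varrho(t)\to\infty,\qquad\varrho'(t)\to0 .
\end{equation}
In view of Proposition \ref{prop:conv}, it suffices to show that $t^{3/2}\theta(t)$ has a positive finite limit.

\smallskip
{\bf Step 1}. We show that $\varrho$ is eventually increasing, and that
\begin{equation}\label{dom}
v(t,z)\le C(1+z)e^{-\lambda z},\quad\text{that is,}\quad w(t,H-z)\le C\theta(t)(1+z),\qquad z\ge0 .
\end{equation}
Let $S_X(t)$ be the number of sign changes of $u(t,x)-V(t,K(t)+X-x)$ on $[g(t),\infty)$. This difference is negative at $x=g(t)$. As $X\to\infty$, we have $V(1,K(1)+X-\cdot)\to0$ in $C^1([g(1),h(1)])$. On the other hand, $u(1,\cdot)$ is positive inside this interval and has nonzero slopes at its ends. So there is $X_0>\varrho(1)$ such that $S_X(1)=2$ for all $X\ge X_0$.

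Whenever $\varrho(t)>X$, the difference is positive near $h(t)$, and so $S_X(t)\ge1$. By \eqref{rho} and Lemma \ref{lem:zero}, $\varrho$ takes each value $X\ge X_0$ exactly once on $[1,\infty)$, and $S_X=1$ afterwards. In particular, $\varrho$ is eventually increasing.

For a given large $t$, take $X=\varrho(t)-1$. We find that $v(t,z)-V(t,z-1)$ changes sign exactly once. It is positive for $0<z\le1$. By Lemma \ref{lem:tail}, we can fix $z_0>1$ with $V(t,z_0)<V(t,z_0-1)$ for all $t$. By Proposition \ref{prop:conv}, the difference is negative at $z_0$ for large $t$. Therefore $v(t,z)\le V(t,z-1)$ for $z\ge z_0$, and \eqref{dom} follows from Lemma \ref{lem:tail}.

\smallskip
{\bf Step 2}. We compute the loss of mass. By Proposition \ref{prop:conv}, $\theta^{-1}w(t,H-z)-W(t,H_*-z)\to0$ in $C^1_{loc}([0,\infty))$. By \eqref{q} and \eqref{dom}, $qw\le C\theta e^{-\alpha\lambda z/2}$ at $y=H-z$. So, with $j$ from \eqref{j},
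\begin{equation}\label{J}
J(t):=J_++\int qw\,dy=\theta(t)\,[j(t)+o(1)],\qquad\int(H-y)qw\,dy\le C\theta(t).
\end{equation}
Recall that $G=-\gamma t+O(1)$. Comparison with the heat equation on $\R$ shows that $w$ is exponentially small in $t$ near $y=G$. By the boundary gradient estimate, there is $\delta>0$ such that
\begin{equation}\label{Jminus}
J_-(t)\le Ce^{-2\delta t}.
\end{equation}

\smallskip
{\bf Step 3}. We bound a first moment from below. For constants $C_1$ and $t_1$ to be chosen, let
\[
y_1:=\varrho(t_1)-C_1,\qquad M(t):=\int(y_1-y)w\,dy .
\]
By \eqref{id},
\[
M'=(H-y_1)J-\int(H-y)qw\,dy-(y_1-G)J_- .
\]
By Step 1, $H-y_1\ge C_1-\max|H_*|$ for $t\ge t_1$. In view of \eqref{J}, we can fix $C_1>\max|H_*|$, independent of the large number $t_1$, such that the first two terms have a nonnegative sum. By \eqref{Jminus}, $M(t)\ge M(t_1)-Ce^{-\delta t_1}$ for $t\ge t_1$, with $C$ independent of $t_1$. On the other hand, by \eqref{dom}, Fatou's lemma and the linear growth of $W$,
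\[
\frac{M(t_1)}{\theta(t_1)}=\int_0^\infty\big(z-C_1-H_*(t_1)\big)\frac{w(t_1,H(t_1)-z)}{\theta(t_1)}\,dz\to\infty\quad\text{as }t_1\to\infty .
\]
By \eqref{rho}, $e^{-\delta t_1}=o(\theta(t_1))$. So we can fix $t_1$ such that
\begin{equation}\label{Mpos}
M(t)\ge c>0\quad\text{for }t\ge t_1 .
\end{equation}

\smallskip
{\bf Step 4}. We derive rough bounds. By \eqref{dom} and $H-G\le Ct$, we have $M\le C\theta t^3$. So \eqref{Mpos} gives $H(t)\le C\ln t$. On the time interval $[0,t]$, compare $w$ with the solution of the heat equation on the half line $y<C\ln t$ with a Dirichlet condition. This gives $m(t)\le Ct^{-1/2}\ln t$. Since $\theta$ is eventually decreasing,
\[
ct\,\theta(t)\le\int_{t/2}^tJ\,ds\le m(t/2).
\]
Together with \eqref{J} and \eqref{Jminus}, this yields
\begin{equation}\label{rough}
\theta(t)\le Ct^{-3/2}\ln t,\qquad\JJ_t[\,|y|\,]\le Ct^{-3/2}\ln^2t .
\end{equation}
By \eqref{id}, the limit
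\[
M_\infty:=\lim_{t\to\infty}\int(-y)w(t,y)\,dy=\int(-y)w(1,y)\,dy-\int_1^\infty\JJ_s[-y]\,ds
\]
exists and is finite. It is positive by \eqref{Mpos}, because $m(t)\to0$.

\smallskip
{\bf Step 5}. We find the exact decay of $m$ and $\theta$. For fixed $t$, use \eqref{id} on $1<s<t$ with $\varphi(s,y):=\operatorname{erf}\big(-y/(2\sqrt{t-s})\big)$. Since $\varphi_s+\varphi_{yy}=0$,
\[
-\int\operatorname{sgn}(y)\,w(t,y)\,dy=\int\varphi(1,y)w(1,y)\,dy-\int_1^t\JJ_s[\varphi]\,ds .
\]
We multiply by $\sqrt{\pi t}$ and let $t\to\infty$. Note that $\sqrt{\pi t}\,\varphi\to-y$ pointwise, and that $\sqrt{\pi t}\,|\varphi|\le|y|\sqrt{t/(t-s)}$. By \eqref{rough}, the integral over $t/2<s<t$ contributes $O(t^{-1/2}\ln^2t)$. Dominated convergence applies to the integral over $1<s<t/2$. So the right side tends to $M_\infty$.

By \eqref{dom} and \eqref{rough}, $\int_{y>0}w\,dy\le C\theta H^2=o(t^{-1/2})$. Hence $m(t)\sim M_\infty/\sqrt{\pi t}$. On the other hand, \eqref{J}, \eqref{Jminus} and $\theta'/\theta\to0$ give
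\[
m(t)=\int_t^\infty(J+J_-)\,ds=(\bar j+o(1))\int_t^\infty\theta\,ds .
\]
Since $\theta$ is eventually monotone, the monotone density theorem \cite[Section 1.7.3]{BGT} allows us to differentiate the relation $\int_t^\infty\theta\sim M_\infty/(\bar j\sqrt{\pi t})$. We obtain
\[
\theta(t)\sim\frac{M_\infty}{2\sqrt\pi\,\bar j}\,t^{-3/2}.
\]
This proves \eqref{logshift}, with $X_\infty=\lambda^{-1}\ln(2\sqrt\pi\,\bar j/M_\infty)$. Then \eqref{logprofile} follows from Proposition \ref{prop:conv} and the uniform continuity of $V$.
\end{proof}

\subsection{The case $\bar\beta=\bar c$}
Now $\gamma=0$. We translate $x$ so that $g_\infty=0$. Then $G=g-\Theta$ is bounded and $H=h-\Theta$. Put
\[
y_0:=g(0)+\|\Theta\|\ge G(t),\qquad d(t,y):=\min\{y-G(t),\,H(t)-y\}.
\]
By Lemma \ref{lem:van} and Proposition \ref{prop:conv},
\begin{equation}\label{basic}
h\to\infty,\qquad h'\to0,\qquad\|u(t,\cdot)\|_{L^\infty}\to0,\qquad m\ge ce^{-\lambda h}.
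\end{equation}
Up to time $t$, the support of $w$ lies in each of the half lines $y\le h(t)+\|\Theta\|$ and $y\ge g(t)-\|\Theta\|$. At time $\tau$, the Dirichlet heat kernel of a half line is at most $Cz/\tau$ at distance $z$ from the end point. Therefore
\begin{equation}\label{kernel}
w(t,y)\le C_1\frac{m(s)}{t-s}\,\big(1+d(t,y)\big)\qquad\text{for }0\le s<t,\ \ G(t)\le y\le H(t).
\end{equation}

We first show that the absorption is concentrated near the right boundary.

\begin{lem}\label{lem:loc}
There is $\kappa>0$ such that, for large $t$,
\begin{equation}\label{loc}
q\le Ce^{-\kappa(H-y)},\qquad\int(y-y_0)^+w\,dy\le Che^{-\lambda h}.
\end{equation}
\end{lem}

\begin{proof}
We use the lower solution \eqref{sub} with exponent zero. Let $X_1:=g(0)+\ell+2\|\Theta\|+2$ and $X_1\le x\le h(t)-X_1$. By the Harnack inequality, $u(t+1,\cdot)\ge cu(t,x)$ on $[x-\ell,x+\ell]$. So at time $t+1$ we can place the lower solution below $u$, centered at $x$, with amplitude $\delta(s)=cu(t,x)e^{\eps_0(s-t-1)}$. Its support stays in $(g(t),h(t))$ for $0\le s-t-1\le(h(t)-x-X_1)/\bar c$.

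By \eqref{basic}, $u<\delta_0\min p$ at all large times. So $\delta(s)$ cannot reach $\delta_0$ in this time interval. This gives, for some $\kappa_1\in(0,\lambda]$,
\begin{equation}\label{expdecay}
u(t,x)\le Ce^{-\kappa_1(h(t)-x)} .
\end{equation}
For $x>h(t)-X_1$, this bound is trivial. For $x<X_1$, compare $w$ with $Ce^{-\kappa_1h(t)}\cos(\eps y)$ on $G(t)\le y\le X_1+\|\Theta\|$, where $\eps$ is so small that the cosine exceeds $\frac12$ there. Since $h'\to0$, this function is an upper solution of the heat equation for large $t$. Thus \eqref{expdecay} holds for all $x$. It implies $\|w\|_{L^\infty}\le Ce^{-\kappa_1h}$ and, by \eqref{q}, the bound on $q$ with $\kappa=\alpha\kappa_1$.

Next let $\varphi:=(y-y_0)^+\exp\big(Ae^{\kappa(y-h(t))}\big)$. If $A$ and $t$ are large, then
\[
\varphi_t+\varphi_{yy}\ge A\kappa(\kappa-h')e^{\kappa(y-h)}\varphi\ge q\varphi\quad\text{for }y_0<y<H .
\]
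The corner of $\varphi$ at $y_0$ contributes a nonnegative term in \eqref{id}. Using also \eqref{stefan}, we get
\[
\frac d{dt}\int w\varphi\,dy\ge-ChJ_+\ge-Che^{-\lambda h}h' .
\]
Since $\int w\varphi\,dy\le Ch^2e^{-\kappa_1h}\to0$, integration over $(t,\infty)$ gives the second bound in \eqref{loc}.
\end{proof}

The next lemma is the main estimate. We start from a bound on the loss of mass over a fixed time, and carry it to longer and longer times, up to $h^2$.

\begin{lem}\label{lem:doubling}
For large $t$ we have $ce^{-\lambda h}\le m\le Ce^{-\lambda h}$. For each $s_0>0$ there is $C(s_0)$ such that
\[
|h(t+sh(t)^2)-h(t)|\le C(s_0)\quad\text{for }|s|\le s_0\text{ and all large }t .
\]
\end{lem}

\begin{proof}
{\bf Step 1}. We claim that there are $D\ge2$, $\eps\in(0,1)$ and $L_0\ge1$ with the following property. Let $t$ be large, $L_0\le L\le L'\le\min\{2L,h(t)/4\}$ and $L^2\le t$. If $m(t-L^2)\le Dm(t)$, then
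\begin{equation}\label{claim}
\int(y-y_0)^+w(t,y)\,dy\ge\frac{\eps L}2\,m(t)\qquad\text{and}\qquad m(t)\le Dm(t+L'^2).
\end{equation}

With $C_1\ge1$ from \eqref{kernel}, put $\eps:=(24C_1D)^{-1/2}$. Fix $D$ so large that $e^{-\pi^2/4}\eps/4\ge2/D$. Require that $\eps L_0\ge1+g(0)+2\|\Theta\|$. By \eqref{kernel}, the mass of $w(t,\cdot)$ in the set $\{d\le2\eps L\}$ is at most
\[
2C_1Dm(t)L^{-2}\cdot2\eps L\cdot3\eps L=\tfrac12m(t).
\]
Let $I:=(y_0,h(t)-\|\Theta\|)$ and $d_I(y):=\operatorname{dist}(y,\R\setminus I)$. Then at least half of the mass lies in $\{d_I\ge\eps L\}$. This proves the first inequality in \eqref{claim}.

The interval $I$ has length at least $2L'$, and $I\subset(G(s),H(s))$ for all $s\ge t$. Put
\[
\varphi(y):=\sin\Big(\frac\pi2\min\Big\{1,\frac{d_I(y)}{L'}\Big\}\Big),\qquad F(s):=\int w(s,y)\varphi(y)\,dy .
\]
Then $F(t)\ge\eps m(t)/4$, and $\varphi''\ge-(\pi/2L')^2\varphi$ in the sense of distributions. For $s\ge t$ and $z=H(s)-y\ge0$, we have $\varphi\le\pi z/(2L)$. So \eqref{kernel} and \eqref{loc} give
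\[
\int qw\varphi\,dy\le\frac{CDm(t)}{L^3}\int_0^\infty e^{-\kappa z}z(1+z)\,dz=\frac{C_2Dm(t)}{L^3}.
\]
Hence $F'\ge-(\pi/2L')^2F-C_2Dm(t)L^{-3}$. If also $L_0\ge4C_2D^2$, it follows that
\[
m(t+L'^2)\ge F(t+L'^2)\ge\Big(\frac{e^{-\pi^2/4}\eps}4-\frac{4C_2D}L\Big)m(t)\ge\frac{m(t)}D .
\]
This proves the claim.

\smallskip
{\bf Step 2}. By \eqref{basic}, $m$ does not decay exponentially. So there is an arbitrarily large $t_1$ with $m(t_1-L_0^2)\le2m(t_1)$ and $h(t_1)\ge4L_0$. For $n\ge1$, define
\[
h_n:=h(t_n),\qquad L_n:=\min\{2L_{n-1},h_n/4\},\qquad t_{n+1}:=t_n+L_n^2 .
\]
By induction, Step 1 applies with $(t,L,L')=(t_n,L_{n-1},L_n)$ for every $n\ge1$. Combining \eqref{basic}, \eqref{claim} and \eqref{loc}, we get
\begin{equation}\label{chain}
ce^{-\lambda h_n}\le m(t_n)\le Dm(t_{n+1})\le C\,\frac{h_{n+1}}{L_n}\,e^{-\lambda h_{n+1}} .
\end{equation}
In particular $\lambda(h_{n+1}-h_n)\le C+\ln h_{n+1}$, so $h_{n+1}/h_n\to1$. Since $L_n$ doubles whenever it is smaller than $h_n/4$, it follows that $L_n=h_n/4$ for all large $n$.

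For such $n$ we have $t_{n+1}-t_n=h_n^2/16$. Moreover, \eqref{chain} now gives $h_{n+1}-h_n\le C$ and $m(t_n)\le Ce^{-\lambda h_{n+1}}$. The lemma follows from the monotonicity of $h$ and $m$.
\end{proof}

Take $s=t-h(t)^2$ in \eqref{kernel}. By Lemma \ref{lem:doubling}, the boundary gradient estimate and \eqref{stefan}, we obtain
\begin{equation}\label{apriori}
\begin{gathered}
w\le Cmh^{-2}(1+d),\qquad v(t,z)\le Ch^{-2}(1+z)e^{-\lambda z},\\
J_\pm\le Cmh^{-2},\qquad h'+|g'|\le Ch^{-2}.
\end{gathered}
\end{equation}
We can now identify the shape of $w$, both on the scale $h$ and near the two boundaries. Define
\[
N(t):=\int w(t,y)\sin\frac{\pi y}{h(t)}\,dy,\qquad\omega(t):=\frac{2\pi N(t)}{h(t)^2}.
\]

\begin{lem}\label{lem:shape}
As $t\to\infty$, we have $N/m\to\pi/4$ and
\begin{equation}\label{outer}
w(t,y)=\frac{2N}h\Big[\sin\frac{\pi y}h+o(1)\Big]\quad\text{uniformly for }G\le y\le H .
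\end{equation}
Moreover, in $C^1_{loc}([0,\infty))$,
\begin{equation}\label{inner}
\frac{w(t,H-z)}{\omega(t)}-\Psi^+(t,z)\to0,\qquad\frac{w(t,G+z)}{\omega(t)}-\Psi^-(t,z)\to0 .
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1}. The scale $h$. Let $t_n\to\infty$ be any sequence. Put $h_n:=h(t_n)$ and
\[
w_n(s,\xi):=\frac{h_n}{m(t_n)}\,w(t_n+h_n^2s,\,h_n\xi).
\]
Let $s$ vary in a bounded set. By Lemma \ref{lem:doubling}, the end points of the support of $w_n(s,\cdot)$ are within $O(1/h_n)$ of $0$ and $1$. By \eqref{apriori}, $w_n\le C[\operatorname{dist}(\xi,\R\setminus(0,1))+1/h_n]$. By \eqref{loc}, the rescaled potential $h_n^2q$ tends to zero locally uniformly for $\xi\in(0,1)$.

So a subsequence of $w_n$ converges, uniformly in $\xi$ and locally uniformly in $s$. The limit is a nonnegative solution of the heat equation in $\R\times(0,1)$, with zero boundary values and with mass one at $s=0$. Its sine coefficients satisfy $a_i(s)=a_i(0)e^{-i^2\pi^2s}$. Since $|\sin i\pi\xi|\le i\sin\pi\xi$, they also satisfy $|a_i(s)|\le ia_1(s)$. Letting $s\to-\infty$, we get $a_i=0$ for $i\ge2$. Hence
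\begin{equation}\label{wn}
w_n(s,\xi)\to\frac\pi2e^{-\pi^2s}\sin\pi\xi
\end{equation}
along the whole sequence. This proves $N/m\to\pi/4$ and \eqref{outer}. It also shows that $\omega(t_n+t)/\omega(t_n)\to1$ for bounded $t$.

\smallskip
{\bf Step 2}. The boundary layers. Now take $t_n=nT$ and $\omega_n:=\omega(t_n)$. By Lemma \ref{lem:doubling}, there is $b>0$ such that
\[
I_n^-:=(b,h_n-b)\subset(G(t),H(t))\subset I_n^+:=(-b,h_n+b)\quad\text{for }|t-t_n|\le h_n^2 .
\]
Let $w_n^\pm$ solve the heat equation on $I_n^\pm$, with zero boundary values and with $w_n^\pm=w$ at time $t_n-h_n^2$. By \eqref{loc} and \eqref{apriori}, $qw\le C\omega_ne^{-\kappa(h_n-y)/2}$ for $|t-t_n|\le h_n^2$. For these $t$, the maximum principle gives
\begin{equation}\label{squeeze}
w\le w_n^+\ \text{ on }I_n^+,\qquad w\ge w_n^--C\omega_n\big(1-e^{-\kappa(h_n-y)/2}\big)\ \text{ on }I_n^- .
\end{equation}

Rescale $I_n^\pm$ to $(0,1)$ and normalize as in Step 1. By \eqref{wn}, the initial data of $w_n^\pm$ converge uniformly to $\frac\pi2e^{\pi^2}\sin\pi\xi$. By the smoothing property of the Dirichlet heat semigroup, both rescaled solutions converge to the limit in \eqref{wn} in $C^1([0,1])$, uniformly for $s$ near $0$. So for bounded $t-t_n$, at a bounded distance $\zeta$ from an end point of $I_n^\pm$, we have $w_n^\pm=\omega_n(\zeta+o(1))$.

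By \eqref{apriori} and the parabolic estimates, a subsequence of $\omega_n^{-1}w(t_n+t,H(t_n+t)-z)$ converges locally uniformly in $\R\times[0,\infty)$, together with its $z$-derivative. Call the limit $\Psi\ge0$. Since $q\to0$ and $H'+\tilde\beta=h'\to0$, we have $\Psi_t=\Psi_{zz}+\tilde\beta\Psi_z$ and $\Psi(t,0)=0$. By \eqref{squeeze}, $|\Psi-z|\le C$, with $C$ independent of $(t,z)$. So $\Psi=\Psi^+$ by Lemma \ref{lem:Psi}.

At the left boundary, $G'+\tilde\beta=g'\to0$, and the same argument gives the limit $\Psi^-$. This proves \eqref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
{\bf Step 1}. An equation for $N$. We use \eqref{id} with $\varphi=\sin(\pi y/h)$. By \eqref{outer} and $\int_0^1\xi\sin2\pi\xi\,d\xi=-1/(2\pi)$,
\[
\int w\varphi_t\,dy=-\frac{\pi h'}{h^2}\int yw\cos\frac{\pi y}h\,dy=\frac{h'}{2h}N\,(1+o(1)).
\]
By \eqref{inner}, $J_\pm=\omega\,(j_\pm+o(1))$. Since $g\to0$, we have $\varphi(t,H)=\frac\pi h(\Theta+o(1))$ and $\varphi(t,G)=\frac\pi h(-\Theta+o(1))$. Finally, $|\varphi|\le C(1+z)/h$ at $y=H-z$. So \eqref{q} and \eqref{apriori} give $\int qw\varphi\,dy=O(Nh^{-3-2\alpha})$. Altogether,
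\begin{equation}\label{Node}
\frac{N'}N=-\frac{\pi^2}{h^2}+\frac{h'}{2h}-\frac{2\pi^2}{h^3}\,\Theta\,(j_+-j_-)+o(h^{-3}).
\end{equation}

\smallskip
{\bf Step 2}. The leading order. Put
\[
Z(t):=2\pi\,\ov{\mu pe^{-\lambda\Theta}j_+}\;N(t)e^{\lambda h(t)} .
\]
By Lemmas \ref{lem:doubling} and \ref{lem:shape}, $c\le Z\le C$. By \eqref{V0}, \eqref{w}, \eqref{stefan} and \eqref{inner},
\begin{equation}\label{Zprofile}
h^2h'=Zk_0(t)+o(1),\qquad h^2v(t,z)=ZV_0(t,z)+o(1).
\end{equation}
The second relation is uniform in $z\ge0$ because of \eqref{apriori}. From \eqref{Node} we get $(\ln Z)'=h^{-2}[\lambda k_0Z-\pi^2+o(1)]$. Since $\ov{k_0}=1$, the numbers $Z_n:=Z(nT)$ satisfy
\[
\ln Z_{n+1}-\ln Z_n=\frac T{h(nT)^2}\big[\lambda Z_n-\pi^2+o(1)\big].
\]
By \eqref{apriori}, $h^3\le Ct$, so $\sum_nh(nT)^{-2}=\infty$.

Fix $\eps>0$. If $\lambda Z_n>\pi^2+\eps$ for one sufficiently large $n$, then $Z_n$ increases from there on and tends to infinity. If $\lambda Z_n<\pi^2-\eps$ for one such $n$, then $Z_n\to0$. Both are impossible, so $Z(t)\to\pi^2/\lambda$. Now \eqref{Zprofile} gives $h^3\sim3\pi^2t/\lambda=\Lambda^3t$, and then \eqref{critprofile}.

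\smallskip
{\bf Step 3}. The constant term. Let
\[
Y:=h+\frac1\lambda\ln\frac{\pi^2}{\lambda Z}=h+o(1).
\]
Then $\lambda Y'=-N'/N$ and $h^{-2}=Y^{-2}+o(Y^{-3})$. By \eqref{Node} and \eqref{Zprofile},
\[
(Y^3)'=\Lambda^3\Big[1+\frac{\psi(t)+o(1)}Y\Big],\qquad\psi:=2\Theta\,(j_+-j_-)-\frac{k_0}{2\lambda}.
\]
Since $\psi$ is periodic and $Y\sim\Lambda t^{1/3}$, integration gives
\[
Y^3=\Lambda^3t+\tfrac32\big(\bar\psi+o(1)\big)\Lambda^2t^{2/3}.
\]
Hence $Y=\Lambda t^{1/3}+\bar\psi/2+o(1)$. As $\bar\psi/2=\Delta-1/(2\bar c)$ and $h-g=Y+o(1)$, this is \eqref{cuberoot}.
\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:thresholds}, it remains to exclude $\sigma_*<\sigma^*$. In that case there are two transition solutions $(u_i,g_i,h_i)$ with data $\sigma_i\phi$, where $\sigma_1<\sigma_2$. By (F2), at $t=1$ we have $g_2<g_1<h_1<h_2$, and $u_1<u_2$ on $[g_1,h_1]$. These inequalities survive a small translation of $u_1$. So (F2) gives, for some $\eps>0$,
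\[
u_1\le u_2,\qquad g_2\le g_1,\qquad h_2\ge h_1+\eps\qquad\text{for }t\ge1 .
\]
If $\bar\beta=\bar c$, this contradicts \eqref{cuberoot}, according to which $(h_2-g_2)-(h_1-g_1)\to0$.

If $\bar\beta>\bar c$, Theorem \ref{thm:log} shows that $h_2-h_1$ has a finite limit $X\ge\eps$. Passing to the limit in $u_1\le u_2$, we get $V(t,z)\le V(t,z+X)$ for all $z>0$. This is impossible, because $V>0$ and $V(t,\infty)=0$.
\end{proof}

\end{document}
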